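\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\ZZ}{\mathbb{Z}}
\def\cent#1#2{{\bf C}_{#1}(#2)}

\begin{document}
\title[Orders of automorphisms of vertex-transitive graphs]{On the order of automorphisms of vertex-transitive graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of a permutation of $n$ points can be far larger than $n$. Poto\v{c}nik, Toledo and Verret bounded it by a constant multiple of $n$ for automorphisms of connected vertex-transitive graphs of valency at most $4$, and asked whether the same can be done for larger valencies. We answer this for all valencies: there is an absolute constant $C$ such that every automorphism $g$ of a finite connected vertex-transitive graph of valency $d$ has a cycle of length at least $o(g)/C^d$. In particular, $o(g)\le C^dn$. We also show that an exponential dependence on $d$ is necessary. One step of the argument relies on the classification of finite simple groups.
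\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a permutation $g$ of a set of cardinality $n$, let $o(g)$ be the order of $g$ and let $\ell(g)$ be the length of a longest cycle of $g$. A cycle of length $o(g)$ is called {\em regular}. By a classical theorem of Landau, $o(g)$ can be as large as $\exp((1+o(1))\sqrt{n\log n})$, so in general all cycles of $g$ may be very short compared with its order. For elements of primitive groups this is exceptional, and the existence of regular cycles in such groups has been investigated in depth (see \cite{GPS,GuSp,SZ}). Imprimitive groups are much less constrained, as wreath products show.

In this paper we consider automorphism groups of connected vertex-transitive graphs. Poto\v{c}nik, Toledo and Verret~\cite{PTV} proved that every automorphism of a connected cubic vertex-transitive graph other than $K_{3,3}$ has a regular cycle. They also proved that every automorphism $g$ of a connected vertex-transitive graph with $n$ vertices and valency $d\in\{3,4\}$ satisfies
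\begin{equation}\label{eq:cd}
o(g)\le c_d\,n,
\end{equation}
with $c_3=1$ and $c_4=9$. They asked whether a constant $c_d$ with this property exists when $d\ge5$. As far as we know, no further valency has been settled. Our main result gives a positive answer for every $d$, in a stronger form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\Gamma$ is a finite connected vertex-transitive graph of valency $d$ with $n$ vertices and $g\in\Aut(\Gamma)$, then
$$o(g)\le C^d\,\ell(g)\le C^d\,n.$$
\end{theorem}

Both bounds on $o(g)$ are best possible up to the value of $C$, even for arbitrarily large graphs. Throughout, $L(k)$ is the least common multiple of $1,\ldots,k$. We have $L(k)=e^{(1+o(1))k}$ by the prime number theorem, and $L(k)<3^k$ by \cite{Han}.

\begin{theorem}\label{thm:lower}
For each $d\ge3$, there are infinitely many finite connected vertex-transitive graphs of valency $d$ admitting an automorphism of order
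$$\frac{L(d-1)}{2(d-1)^2}\,n,$$
where $n$ is the number of vertices. Hence the least constant $c_d$ in~\eqref{eq:cd} satisfies $e^{(1+o(1))d}\le c_d\le C^d$.
\end{theorem}

The cycle of $g$ through a vertex $v$ has length $o(g)/|\langle g\rangle_v|$. Theorem~\ref{thm:main} therefore says that $|\langle g\rangle_v|\le C^d$ for a suitable $v$. In a soluble vertex-transitive group every vertex is suitable, the constant is explicit, and the classification is not needed.

\begin{theorem}\label{thm:sol}
If a soluble group $G$ of automorphisms of a finite connected graph of valency $d$ is vertex-transitive, then the exponent of a vertex-stabiliser $G_v$ is at most $5^d$. For every even $d\ge2$, there is an example in which $G$ is a $2$-group and the exponent of $G_v$ is at least $2^{d/2}$.
\end{theorem}

We do not know whether the exponent of $G_v$ is bounded in terms of $d$ without solubility, and we have not tried to optimise $C$.

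Our strategy comes from the work of Poto\v{c}nik and Spiga~\cite{PS} on the minimal degree of transitive groups whose point stabilisers are $2$-groups. They factor out the kernel $K$ of the action on the orbits of a minimal normal subgroup. Elements outside $K$ are handled by induction in the quotient. Elements of $K$ are handled one block at a time, because a Frattini argument shows that $K$ is faithful on each block. What remains is a question about fixed-point-ratios in almost simple groups.

In our setting $K$ need not be faithful on the blocks. The substitute for the Frattini argument is Lemma~\ref{l:kernel}: by connectedness, either $K$ is faithful on every block or its vertex-stabilisers have small exponent. In both cases the loss incurred in one step of the induction is at most exponential in the amount by which the valency drops in that step. These drops add up to $d$, which gives the bound $C^d$.

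Three further ideas are borrowed. Normal quotients of graphs were developed by Praeger~\cite{Pr}. The use of the valency to limit the number of significant steps in a normal series appears, for locally compact groups, in the work of Reid and Wesolek~\cite{RW}. Finding a long cycle by adding up fixed-point-ratios is the method of \cite{GPS,GuSp}.

All groups and graphs are finite, and graphs are simple and undirected. For a group $X$ acting on $\Omega$ and $x\in X$, the {\em fixed-point-ratio} $\fpr_\Omega(x)$ is the proportion of points of $\Omega$ fixed by $x$. A {\em section} of a group is a quotient of a subgroup. We often use two elementary facts: a permutation group whose orbits have length at most $k$ has exponent dividing $L(k)$, and a permutation of prime power order on $m$ points has order at most $m$. Finally, we put
$$\Lambda(k,t):=\prod_{p\le k}p^{\lfloor\log_pt\rfloor},$$
where $p$ runs over primes. By Chebyshev's estimate there are at most $2k/\log k$ such primes, so
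\begin{equation}\label{eq:Lambda}
\Lambda(k,k^a)\le e^{2ak}\qquad\text{for all }k\ge2\text{ and }a\ge1.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Three lemmas prepare the induction. The first consists of two standard facts, both proved in \cite[Section~2]{PS}.

\begin{lemma}\label{l:fpr}
Let $X$ act transitively on $\Omega$, let $\omega\in\Omega$ and let $x\in X$.
\begin{enumerate}
\item If $\Sigma$ is an $X$-invariant partition of $\Omega$, then $\fpr_\Omega(x)\le\fpr_\Sigma(x)$.
\item If $T$ is a transitive normal subgroup of $X$, then $\fpr_\Omega(x)=|x^T\cap X_\omega|/|x^T|$.
\end{enumerate}
\end{lemma}

We say that a group is {\em $k$-small} if each of its composition factors is isomorphic to a section of $\Sym(k)$. Sections of $k$-small groups are $k$-small. The order of a $k$-small group has no prime divisor greater than $k$, and a $1$-small group is trivial.

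\begin{lemma}\label{l:small}
Let $\Gamma$ be a connected graph and let $K\le\Aut(\Gamma)$. If no vertex has more than $k$ neighbours in a single $K$-orbit, then every vertex-stabiliser $K_v$ is $k$-small.
\end{lemma}
\begin{proof}
List the vertices as $v=v_1,\ldots,v_n$, with each $v_i$ ($i>1$) adjacent to an earlier vertex. Put $K_0:=K_v$, and let $K_i$ be the subgroup of $K_{i-1}$ fixing all neighbours of $v_i$. As $K_{i-1}$ fixes $v_i$, it permutes these neighbours, with kernel $K_i$ and with orbits of length at most $k$. Thus $K_{i-1}/K_i$ is $k$-small. Since $K_n=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:kernel}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph $\Gamma$, and let $1\ne K\unlhd G$. Suppose that every non-trivial normal subgroup of $G$ contained in $K$ has the same orbits as $K$, and that no vertex has more than $k$ neighbours in a single $K$-orbit. Let $N\le K$ be a minimal normal subgroup of $G$. Then one of the following holds:
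\begin{description}
\item[(a)] for each vertex $v$, the exponent of $K_v$ is at most $kL(k)$;
\item[(b)] $N$ is non-abelian and the exponent of $K$ divides $L(k)^2$;
\item[(c)] $N$ is non-abelian, $\cent KN=1$ and $K$ is faithful on each of its orbits.
\end{description}
\end{lemma}
\begin{proof}
We call the common orbits of $K$ and $N$ {\em blocks}, and we put $Z:=\cent KN\unlhd G$.

\smallskip
\noindent\textsc{Case ``$N$ is semiregular''.}
\smallskip

\noindent Let $B$ and $B'$ be blocks, possibly equal. Each $N$-orbit of arcs from $B$ to $B'$ contains exactly one arc starting at any given vertex of $B$. So there are at most $k$ such orbits, and $K$ permutes them. Let $x\in K_v$ and $y:=x^{L(k)}$. Then $y$ preserves every $N$-orbit of arcs. Consequently, whenever $y$ fixes a vertex, it fixes all neighbours of that vertex. As $y$ fixes $v$ and $\Gamma$ is connected, $y=1$, and~{\bf(a)} holds.

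\smallskip
\noindent\textsc{Case ``$N$ is abelian and not semiregular''.}
\smallskip

\noindent Here $N$ is an elementary abelian $r$-group for some prime $r$. For each vertex $u$, the stabiliser $N_u$ is the kernel of $N$ on the block containing $u$, so it is normalised by $K$. Starting from any vertex $v_1$, list the vertices as in the proof of Lemma~\ref{l:small}, and put $M_i:=N_{v_1}\cap\cdots\cap N_{v_i}$. For $i>1$, the group $M_{i-1}$ fixes a neighbour of $v_i$, and hence $|M_{i-1}:M_i|\le k$. Since $M_n=1$, all composition factors of the $K$-module $N_{v_1}$ have order at most $k$.

The subgroups $N_u$ generate a non-trivial normal subgroup of $G$, which must be $N$. Therefore all composition factors of the $K$-module $N$ have order at most $k$; in particular, $r\le k$. By Clifford's theorem, $N$ is a direct sum of irreducible $K$-modules. As each of them has at most $k$ elements, the exponent of $K/Z$ divides $L(k)$.

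A transitive abelian permutation group is its own centraliser in the symmetric group. So $Z$ and $N$ induce the same group on each block, and $Z$ has exponent $r$. Again~{\bf(a)} holds.

\smallskip
From now on $N$ is non-abelian and not semiregular. It is a direct product of isomorphic non-abelian simple groups, its {\em factors}, which are permuted transitively by $G$. If $Z\ne1$, then $Z$ is transitive on each block. Two commuting transitive groups are regular and isomorphic, so
\begin{equation}\label{eq:Z}
\text{if $Z\ne1$, then $N$ and $Z$ induce isomorphic regular groups on each block.}
\end{equation}

\smallskip
\noindent\textsc{Case ``$N$ is unfaithful on some block''.}
\smallskip

\noindent Some factor, and hence every factor, acts trivially on some block. Let $M$ be the product of the factors in one $K$-orbit. Since $K$ preserves every block, these factors all act trivially on exactly the same blocks. By connectedness, there are blocks $B$ and $B'$, joined by an edge, such that $M$ is trivial on $B$ and non-trivial on $B'$. Let $u\in B$ and let $\Delta$ be the set of neighbours of $u$ in $B'$. Then $1\le|\Delta|\le k$, the group $K_u$ preserves $\Delta$, and $M\unlhd K_u$.

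Each factor of $M$ is normal in $N$ and non-trivial on $B'$, so it fixes no vertex of $B'$. Thus $M$ is faithful on $\Delta$. It follows that the exponent of $M$ divides $L(k)$, and that $x^{L(k)}$ centralises $M$ for each $x\in K_u$. Moreover,
$$K=NK_u=\cent NM\,MK_u=\cent KM\,K_u.$$
Hence the exponent of $K/\cent KM$ divides $L(k)$. Letting $M$ vary, we see that the exponents of $K/Z$ and of $N$ divide $L(k)$. By~\eqref{eq:Z}, so does the exponent of $Z$, and~{\bf(b)} holds.

\smallskip
\noindent\textsc{Case ``$N$ is faithful on every block''.}
\smallskip

\noindent As $N$ is not semiregular, \eqref{eq:Z} gives $Z=1$. The kernel of $K$ on a block is a normal subgroup of $K$ meeting $N$ trivially, so it lies in $Z$. Thus~{\bf(c)} holds.
\end{proof}

Outcome~{\bf(c)} is dealt with by the next proposition, whose proof occupies Subsections~\ref{s:prod}--\ref{s:class}.

\begin{proposition}\label{p:block}
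There is an absolute constant $c_0$ with the following property. Let $k\ge2$ and let $X\le\Sym(\Omega)$ have $k$-small point stabilisers. Suppose that $X$ has a transitive normal subgroup $N$ which is a direct product of isomorphic non-abelian simple groups, and that $\cent XN=1$. Then, for each $x\in X$, there is $\omega\in\Omega$ with $|\langle x\rangle_\omega|\le e^{c_0k}$.
\end{proposition}

Granting this, we prove Theorem~\ref{thm:main} with $C:=C_0^2$, where $C_0:=\max\{9,e^{c_0}\}$. Let $G$ be a vertex-transitive group of automorphisms of a connected graph $\Gamma$ of valency $d$, and let $g\in G$. We show, by induction on the number of vertices, that $|\langle g\rangle_v|\le C^d$ for some vertex $v$. This is clear if there is only one vertex.

Otherwise, choose a non-trivial normal subgroup of $G$ whose orbits are as short as possible, and let $K$ be the kernel of the action of $G$ on the set of these orbits. Then every non-trivial normal subgroup of $G$ contained in $K$ has the same orbits as $K$. Let $\bar\Gamma$ be the graph whose vertices are the $K$-orbits, two distinct orbits being adjacent when an edge of $\Gamma$ joins them. It is connected, it has fewer vertices than $\Gamma$, and $G/K$ acts on it faithfully and vertex-transitively. Let $\bar d$ be its valency, and put
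\begin{equation}\label{eq:k}
k:=d-\bar d+1.
\end{equation}
Each vertex of $\Gamma$ has neighbours in exactly $\bar d$ of the $K$-orbits other than its own. Hence it has at most $k$ neighbours in any one $K$-orbit, and Lemmas~\ref{l:small} and~\ref{l:kernel} apply.

By induction, there is a $K$-orbit $B$ whose stabiliser in $\langle gK\rangle$ has order at most $C^{\bar d}$. Let $x$ generate $\langle g\rangle\cap K$. We claim that
\begin{equation}\label{eq:step}
|\langle x\rangle_v|\le C^{k-1}\qquad\text{for some }v\in B.
\end{equation}
If $k=1$, then $K_v=1$ for every $v$ by Lemma~\ref{l:small}. Let $k\ge2$, so that $C_0^k\le C^{k-1}$. In outcomes~{\bf(a)} and~{\bf(b)} of Lemma~\ref{l:kernel}, every $v\in B$ satisfies $|\langle x\rangle_v|\le L(k)^2<9^k$. In outcome~{\bf(c)}, Proposition~\ref{p:block} applies to the faithful action of $K$ on $B$, and gives $v\in B$ with $|\langle x\rangle_v|\le e^{c_0k}$. This proves~\eqref{eq:step}.

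Finally, $\langle g\rangle_v/\langle x\rangle_v$ embeds in the stabiliser of $B$ in $\langle gK\rangle$. Therefore
$$|\langle g\rangle_v|\le C^{\bar d}\,C^{k-1}=C^d,$$
as required.

\subsection{Reduction to almost simple groups}\label{s:prod}

We deduce Proposition~\ref{p:block} from the following statement.

\begin{proposition}\label{p:AS}
There is an absolute constant $c_1$ such that, for every non-abelian simple group $T$ and every $k\ge2$, some positive integer $E(T,k)\le e^{c_1k}$ has the following property. Let $A$ be an almost simple group with socle $T$, acting on a set $\Delta$ with $|\Delta|>1$. Suppose that $T$ is transitive and that the point stabilisers of $A$ are $k$-small. If $p\le k$ is a prime and $y\in A$ is a $p$-element with $\fpr_\Delta(y)\ge1/k$, then $o(y)$ divides $E(T,k)$.
\end{proposition}

The bound on $E(T,k)$ is uniform in $T$. It also matters that the same integer serves for all primes $p\le k$.

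\begin{proof}[Proof of Proposition~$\ref{p:block}$, assuming Proposition~$\ref{p:AS}$]
Let the factors of $N$ be isomorphic to $T$, and put $E:=E(T,k)$. Let $p\le k$ be a prime and let $y\in X$ be a $p$-element with $\fpr_\Omega(y)\ge1/k$. We show that
\begin{equation}\label{eq:divides}
o(y)\ \text{ divides }\ E^*:=\Lambda(k,4k^2)\,E.
\end{equation}

We first bound the length $m$ of an orbit of $\langle y\rangle$ on the factors of $N$. Let $M=T_1\times\cdots\times T_m$ be the product of the factors in this orbit, numbered cyclically by $y$. The orbits of $M$ on $\Omega$ are permuted transitively by $N$, so they have a common length $b$. The kernels of $M$ on these orbits are conjugate in $N$ and, being products of factors, normal in $N$. They are therefore equal, and hence trivial. Thus $2^m\le|M|\le b!\le2^{b^2}$, that is, $b\ge\sqrt m$.

The number of fixed points of $y$ is its trace on the unitary permutation module $\mathbb C\Omega$. The element $y$ permutes the isotypic components of $M$ in this module, and only the components that it preserves contribute to the trace. The trivial component has dimension $|\Omega|/b$. Consider a non-trivial component preserved by $y$, and write it as
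$$W=(U_1\otimes\cdots\otimes U_m)\otimes W_0,$$
where $U_i$ is an irreducible $T_i$-module and $M$ acts trivially on $W_0$. Since $y$ preserves $W$, there are unitary maps $\varphi_i:U_i\to U_{i+1}$ (indices modulo $m$) compatible with the isomorphisms $T_i\to T_{i+1}$ induced by $y$. In particular, the $U_i$ are all non-trivial and have the same dimension $f\ge2$. By Schur's lemma, $y$ acts on $W$ as $\varphi\otimes\psi$, where $\psi$ is unitary and
$$\varphi:u_1\otimes\cdots\otimes u_m\longmapsto\varphi_m(u_m)\otimes\varphi_1(u_1)\otimes\cdots\otimes\varphi_{m-1}(u_{m-1}).$$
The trace of $\varphi$ equals the trace of the unitary map $\varphi_m\circ\cdots\circ\varphi_1$ on $U_1$. So the trace of $y$ on $W$ has absolute value at most $f\dim W_0=f^{1-m}\dim W$. Summing over the components gives
$$\frac1k\le\fpr_\Omega(y)\le\frac1b+2^{1-m}\le\frac2{\sqrt m},$$
and hence $m\le4k^2$. As $y$ is a $p$-element, there is a power $j\le4k^2$ of $p$ such that $z:=y^j$ normalises every factor of $N$. Clearly $\fpr_\Omega(z)\ge1/k$.

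Now let $S$ be any factor of $N$. Its orbits on $\Omega$ have a common length greater than $1$, and $z$ permutes them. By averaging, $z$ preserves an $S$-orbit $\Delta_0$ with $\fpr_{\Delta_0}(z)\ge1/k$. Put $Y:=S\langle z\rangle$ and $D:=\cent YS$. The group $D$ embeds in $Y/S$, so it is cyclic. It is intransitive on $\Delta_0$, since otherwise $S$ would induce an abelian group on $\Delta_0$.

The almost simple group $Y/D$ acts on the set $\Delta$ of $D$-orbits in $\Delta_0$. Here $|\Delta|>1$, the socle is transitive, and the point stabilisers are sections of point stabilisers of $X$. Also $\fpr_\Delta(zD)\ge1/k$, by Lemma~\ref{l:fpr}(1). Proposition~\ref{p:AS} now shows that $z^E$ centralises $S$. This holds for every factor $S$, so $z^E\in\cent XN=1$, and~\eqref{eq:divides} follows.

Let $x\in X$. For each prime $p\le k$, let $p^{a}$ be the least power of $p$ not dividing $E^*$, and let $y_p\in\langle x\rangle$ have order $p^a$, if such an element exists. By~\eqref{eq:divides}, we have $\fpr_\Omega(y_p)<1/k$. There are fewer than $k$ primes $p\le k$, so some $\omega\in\Omega$ is fixed by none of the $y_p$. The cyclic group $\langle x\rangle$ has at most one subgroup of each order, and $|\langle x\rangle_\omega|$ has no prime divisor greater than $k$. Hence $|\langle x\rangle_\omega|$ divides $E^*$. Since $4k^2\le k^4$, the estimate~\eqref{eq:Lambda} gives $E^*\le e^{(8+c_1)k}$.
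\end{proof}

It remains to prove Proposition~\ref{p:AS}. We keep its notation and assume $y\ne1$. The letter $c$ will denote absolute constants, which may increase from one occurrence to the next. In most cases we prove that
\begin{equation}\label{eq:poly}
o(y)\le k^c.
\end{equation}
This is enough, because $o(y)$ then divides $\Lambda(k,k^c)$, which is at most $e^{2ck}$.

Since $k\ge2$, the bound~\eqref{eq:poly} holds when $T$ belongs to any fixed finite list. This disposes of the sporadic groups and the Tits group, and it allows us to disregard the finitely many small exceptions in the other families. Moreover, $T\langle y\rangle$ acts faithfully both on $\Delta$ and, by conjugation, on $y^T$. Thus $o(y)\le\min\{|\Delta|,|y^T|\}$, and we may assume that
\begin{equation}\label{eq:large}
|\Delta|>4k^2\qquad\text{and}\qquad|y^T|>4k^2.
\end{equation}

\subsection{Alternating groups}\label{s:alt}

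Let $T=\Alt(m)$ with $m\ge7$, so that $A\le\Sym(m)$. We use the following bound.

\begin{theorem}[{Mar\'oti~\cite[Corollary~1.5]{Mar}}]\label{t:mar}
Let $t\ge4$. A permutation group of degree $s$ having no composition factor $\Alt(j)$ with $j>t$ has order at most $(t!)^{(s-1)/(t-1)}$.
\end{theorem}

Taking $t=\max\{k,4\}$, we see that a $k$-small permutation group of degree $s$ has order at most $(2k)^s$.

Let $H$ be a point stabiliser of $A$ on $\Delta$, and let $s$ be the number of points of $\{1,\ldots,m\}$ moved by $y$. The class of $y$ in $\Sym(m)$ is at most twice as large as $y^T$. By Lemma~\ref{l:fpr}(2), a proportion at least $1/(2k)$ of this class lies in $H$. Sorting the elements of the class by their supports, we find an $s$-subset $I$ such that $H\cap\Sym(I)$ contains a proportion at least $1/(2k)$ of those with support $I$.

If $y$ has $m_i$ cycles of length $i\ge2$, the number of elements of the class with support $I$ is
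$$\frac{s!}{\prod_{i\ge2} i^{m_i}m_i!}\ \ge\ \frac{s!}{2^s\lfloor s/2\rfloor!}\ \ge\ \left(\frac s8\right)^{s/2}.$$
As $H\cap\Sym(I)$ is $k$-small, we obtain $(s/8)^{s/2}\le2k\,(2k)^s$. If $s\ge128k^2$, this gives $2^s\le2k$, which is false. Hence $o(y)\le s<128k^2$, and~\eqref{eq:poly} holds.

\subsection{Groups of Lie type}\label{s:lie}

Let $T$ be of Lie type over $\mathbb F_q$. For $1\ne z\in T$, let $\rho(z)$ be the maximum of $|\chi(z)|/\chi(1)$ over the non-principal irreducible characters $\chi$ of $T$. The permutation character of $T$ on $\Delta$ contains the principal character exactly once. So, by~\eqref{eq:large},
\begin{equation}\label{eq:rho}
\fpr_\Delta(z)\le\frac1{|\Delta|}+\rho(z)\le\frac1{4k^2}+\rho(z).
\end{equation}
We need only a weak form of Gluck's estimate, one that is insensitive to the convention for $q$ in the twisted groups.

\begin{theorem}[Gluck~\cite{Gl}]\label{t:gluck}
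There is an absolute constant $c$ such that $\rho(z)\le c\,q^{-1/4}$ for every simple group $T$ of Lie type over $\mathbb F_q$ and every $1\ne z\in T$.
\end{theorem}

Choose $y_1,y_2\in y^T$ uniformly and independently at random. Since $T$ is transitive, each point of $\Delta$ is fixed by both $y_1$ and $y_2$ with probability $\fpr_\Delta(y)^2\ge1/k^2$. Thus the element $y_1^{-1}y_2$ of $T$ has expected fixed-point-ratio at least $1/k^2$. By~\eqref{eq:large}, it is the identity with probability less than $1/(4k^2)$. Hence some $1\ne z\in T$ has $\fpr_\Delta(z)\ge3/(4k^2)$, and then $\rho(z)\ge1/(2k^2)$ by~\eqref{eq:rho}. Theorem~\ref{t:gluck} yields
\begin{equation}\label{eq:q}
q\le k^c.
\end{equation}
If $T$ is an exceptional group, then $|\Aut(T)|$ is bounded by an absolute power of $q$, and~\eqref{eq:poly} follows.

\subsection{Classical groups}\label{s:class}

Finally, let $T$ be classical, with $q$ as in~\eqref{eq:q}. Its natural module has some dimension $m$ over $\mathbb F_q$ or, in the unitary case, over $\mathbb F_{q^2}$. The {\em support} of an element of $T$ is the codimension of a largest eigenspace, over the algebraic closure, of a preimage in the corresponding matrix group.

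\begin{theorem}[{Larsen, Shalev and Tiep~\cite[Theorem~1.2.1]{LST}}]\label{t:LST}
If $T$ is a simple classical group over $\mathbb F_q$ and $1\ne z\in T$ has support $\sigma$, then $\rho(z)<q^{-\sqrt\sigma/481}$.
\end{theorem}

The order of $\Out(T)$ is bounded by an absolute power of $q$, independently of $m$. Hence there is a power $j\le k^c$ of $p$ with $z:=y^j\in T$. If $z=1$, then~\eqref{eq:poly} holds. Otherwise $\fpr_\Delta(z)\ge1/k$, and so $\rho(z)\ge1/(2k)$ by~\eqref{eq:rho}. By Theorem~\ref{t:LST}, the support of $z$ is at most
$$s:=\left\lfloor(481\log_2(2k))^2\right\rfloor.$$

We claim that $o(z)$ divides $|\GL_{2s}(q^2)|$. Regard a preimage $\hat z$ of $z$ as an element of $\GL(V)$, where $V=\mathbb F_{q^2}^m$. The claim is clear when $m\le2s$. If $m>2s$, then $\hat z$ has an eigenspace of dimension at least $m-s>m/2$. Such an eigenspace is unique, so its eigenvalue $\lambda$ lies in $\mathbb F_{q^2}$. Put $u:=\lambda^{-1}\hat z$. Then $u-1$ has rank at most $s$. Let $U$ be the sum of the image of $u-1$ and a complement to its kernel. The subspace $U$ is $u$-invariant, $\dim U\le2s$, and $V=U+\ker(u-1)$. So $u$ has the same order as its restriction to $U$. Since $o(z)$ divides $o(u)$, the claim follows.

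Consequently, $o(y)$ divides $\Lambda(k,k^c)\,|\GL_{2s}(q^2)|$. By~\eqref{eq:q},
$$\log|\GL_{2s}(q^2)|\le8s^2\log q=O\big((\log 2k)^5\big)=O(k),$$
with absolute implied constants. Now fix $c$ large enough for all the preceding estimates, and define
$$E(T,k):=\begin{cases}\Lambda(k,k^c)\,|\GL_{2s}(q^2)|&\text{if $T$ is classical over $\mathbb F_q$ and $q\le k^c$,}\\ \Lambda(k,k^c)&\text{otherwise.}\end{cases}$$
This integer depends only on $T$ and $k$. It is divisible by $o(y)$ in every case, and by~\eqref{eq:Lambda} it is at most $e^{c_1k}$ for an absolute constant $c_1$. Proposition~\ref{p:AS} is proved, and with it Proposition~\ref{p:block} and Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:sol}}\label{sec:ex}

\subsection{Automorphisms of large order}

The graphs below arise from the lexicographic product of a cycle with an edgeless graph by splitting each vertex in two. When $d=3$, they are among the split Praeger--Xu graphs of \cite{PSV}.

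\begin{proof}[Proof of Theorem~$\ref{thm:lower}$]
Let $k:=d-1$ and let $r>k$ be a prime. Define a graph $\Gamma$ on $\ZZ_{kr}\times\{0,1\}\times\{1,\ldots,k\}$ by the adjacencies
$$(i,0,a)\sim(i,1,a)\qquad\text{and}\qquad(i,1,a)\sim(i+1,0,b),$$
for all $i$, $a$ and $b$. It is connected, it has valency $k+1=d$, and it has $n=2k^2r$ vertices. The maps
$$\tau:(i,e,a)\mapsto(i+1,e,a),\qquad(i,e,a)\mapsto(-i,1-e,a),\qquad(i,e,a)\mapsto(i,e,a^{\sigma_i})$$
are automorphisms, the last one for every family $(\sigma_i)_{i\in\ZZ_{kr}}$ of elements of $\Sym(k)$. Hence $\Gamma$ is vertex-transitive.

Take $\sigma_i$ to be the cycle $(1\,2\,\cdots\,j)$, where $1\le j\le k$ and $j\equiv i\pmod k$. The resulting automorphism $\sigma$ has order $L(k)$. It commutes with $\tau^k$, whose order $r$ is coprime to $L(k)$. Therefore
$$o(\sigma\tau^k)=rL(k)=\frac{L(k)}{2k^2}\,n.$$
There are infinitely many choices for $r$. The bounds on $c_d$ now follow from the prime number theorem and Theorem~\ref{thm:main}.
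\end{proof}

\subsection{Soluble groups}

\begin{proof}[Proof of Theorem~$\ref{thm:sol}$]
For the upper bound we use induction on the number of vertices, with $K$, $\bar\Gamma$, $\bar d$ and $k$ as in~\eqref{eq:k}. The group $G_v/K_v$ embeds in a vertex-stabiliser of $G/K$ on $\bar\Gamma$, so its exponent is at most $5^{\bar d}$. It suffices to show that the exponent of $K_v$ is at most $5^{k-1}$.

If $k=1$, then $K_v=1$ by Lemma~\ref{l:small}. Let $k\ge2$. The minimal normal subgroups of $G$ are abelian, so outcome~{\bf(a)} of Lemma~\ref{l:kernel} holds and the exponent of $K_v$ is at most $kL(k)$. For $k=2,\ldots,7$, the values of $kL(k)$ are $4,18,48,300,360,2940$, and each is at most $5^{k-1}$. For $k\ge8$, we have $kL(k)<k\,3^k\le5^{k-1}$.

For the examples we construct, for each $j\ge1$, a connected graph of valency $2j$ with a vertex-transitive $2$-group of automorphisms containing an element of order at least $2^j$ that fixes a vertex. For $j=1$, take the $4$-cycle with its full automorphism group.

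Suppose that $\Gamma$ and $G$ have been constructed for $j$. Let $V$ be the vertex-set of $\Gamma$, and let $x\in G_u$ have order $2^j$. Define $\Gamma'$ on $V\times V\times\ZZ_2\times\ZZ_2$ by
$$(v,w,s,a)\sim(v',w,s,a)\ \text{ for }v\sim v',\qquad(v,w,s,a)\sim(w,v,s+1,b)\ \text{ for }b\in\ZZ_2.$$
This graph is connected and has valency $2j+2$. It admits the automorphisms sending $(v,w,s,a)$ to
$$(v^{g_s},w^{g_{s+1}},s,a),\qquad(v,w,s+1,a),\qquad(v,w,s,a+f(w,s)),$$
where $g_0,g_1\in G$ and $f:V\times\ZZ_2\to\ZZ_2$ are arbitrary. Those of the first two kinds generate the wreath product of $G$ with $\ZZ_2$. This normalises the elementary abelian $2$-group formed by those of the third kind. Together they generate a vertex-transitive $2$-group $G'$.

Since $x$ is a $2$-element, it has a cycle of length $2^j$. Let $w_0$ lie on this cycle, so that $w_0\ne u$. Let $x'\in G'$ be the automorphism of the third kind given by the indicator function of $(w_0,0)$, followed by the automorphism of the first kind given by $(g_0,g_1)=(1,x)$. Then $x'$ fixes $(u,u,0,0)$, while its cycle through $(u,w_0,0,0)$ has length $2^{j+1}$. So $\Gamma'$ and $G'$ have the required properties for $j+1$.
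\end{proof}

\begin{thebibliography}{99}

\bibitem{GPS} M.~Giudici, C.~E.~Praeger and P.~Spiga, Finite primitive permutation groups and regular cycles of their elements, \textit{J. Algebra} \textbf{421} (2015), 27--55.

\bibitem{Gl} D.~Gluck, Sharper character value estimates for groups of Lie type, \textit{J. Algebra} \textbf{174} (1995), 229--266.

\bibitem{GuSp} S.~Guest and P.~Spiga, Finite primitive groups and regular orbits of group elements, \textit{Trans. Amer. Math. Soc.} \textbf{369} (2017), 997--1024.

\bibitem{Han} D.~Hanson, On the product of the primes, \textit{Canad. Math. Bull.} \textbf{15} (1972), 33--37.

\bibitem{LST} M.~Larsen, A.~Shalev and P.~H.~Tiep, The Waring problem for finite simple groups, \textit{Ann. of Math.} \textbf{174} (2011), 1885--1950.

\bibitem{Mar} A.~Mar\'oti, On the orders of primitive groups, \textit{J. Algebra} \textbf{258} (2002), 631--640.

\bibitem{PS} P.~Poto\v{c}nik and P.~Spiga, On minimal degree of transitive permutation groups with stabiliser being a $2$-group, \textit{J. Group Theory} \textbf{24} (2021), 619--634.

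\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, Cubic vertex-transitive graphs on up to $1280$ vertices, \textit{J. Symbolic Comput.} \textbf{50} (2013), 465--477.

\bibitem{PTV} P.~Poto\v{c}nik, M.~Toledo and G.~Verret, On orders of automorphisms of vertex-transitive graphs, \textit{J. Combin. Theory Ser. B} \textbf{166} (2024), 123--153.

\bibitem{Pr} C.~E.~Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, \textit{J. London Math. Soc.} \textbf{47} (1993), 227--239.

\bibitem{RW} C.~D.~Reid and P.~R.~Wesolek, The essentially chief series of a compactly generated locally compact group, \textit{Math. Ann.} \textbf{370} (2018), 841--861.

\bibitem{SZ} J.~Siemons and A.~Zalesskii, Regular orbits of cyclic subgroups in permutation representations of certain simple groups, \textit{J. Algebra} \textbf{256} (2002), 611--625.

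\end{thebibliography}
\end{document}
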